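\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak S}
\newcommand{\qs}{\widetilde{\mathfrak S}}
\newcommand{\qh}{\widetilde h}
\newcommand{\qe}{\widetilde e}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\per}{\operatorname{per}}

\title{Vexillary quantum Schubert polynomials,\\ determinants and permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirillov expressed the quantum double Schubert polynomial of a permutation avoiding $2143$, $2413$ and $2431$ as a quantum multi--Schur determinant. We remove the pattern $2431$: once certain explicit terms are deleted from its entries, the determinant is valid for all permutations avoiding $2143$ and $2413$. For an arbitrary vexillary permutation we prove a raising operator formula. Finally we show that the pattern $2413$ can be neither removed nor replaced by another pattern without losing part of Kirillov's class, unless the permanent is a determinant of polynomial size.
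\end{abstract}

\section{Introduction}

The Schubert polynomials $\s_w$ of Lascoux and Sch\"utzenberger represent the Schubert classes of the flag variety. If $w$ is vexillary, that is, $2143$--avoiding, then its single and double Schubert polynomials are flagged Jacobi--Trudi determinants (\cite{M}, \cite{F1}). In quantum cohomology their role is taken by the quantum Schubert polynomials $\qs_w(x)$ of \cite{FGP} and the quantum double Schubert polynomials $\qs_w(x,y)$ of \cite{KM}. Quantization is linear but not multiplicative, so a determinant cannot in general be quantized entry by entry.

Write $S(\pi_1,\pi_2,\dots)$ for the class of permutations avoiding $\pi_1,\pi_2,\dots$. Kirillov (\cite{K}, Theorem~5) proved that for $w$ in the class $L=S(2143,2413,2431)$ of restricted vexillary permutations
\begin{equation}\label{kir}
\qs_w(x,y)=\det\bigl(\qh_{\lambda_i-i+j}(X_{\theta_i}-Y_{\psi_i})\bigr)
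\end{equation}
in the notation of Sections 2.1 and 3.1. He gave different determinants for Grassmannian permutations, and he observed that \eqref{kir} fails for $2431$ and $2413$. Fulton \cite{F2} found further determinants in elementary symmetric polynomials, but reported that they miss some vexillary permutations already in $S_5$. Hatam, Johnson, Liu and Macaulay \cite{HJLM} constructed such determinants for permutations avoiding thirteen patterns. The $321$--avoiding case, Conjecture~1 of \cite{K}, is treated in \cite{LRYZ}, Theorem~5.20; see also \cite{Fe}. These determinants survive quantization because no set of variables $X_p$ occurs twice in a term of their expansion. The determinant of this note allows repetitions.

Our main results are the following.

\begin{itemize}
\item Let $w\in S(2143,2413)$. The entries of \eqref{kir} are matrix elements of products of tridiagonal matrices. If in certain factors one quantum parameter is set to zero, the determinant becomes equal to $\qs_w(x,y)$ (Theorem~\ref{T1}). For $w\in L$ no factor is changed.

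\item For every vexillary $w$, the polynomial $\qs_w(x,y)$ is given by an explicit raising operator formula, which specializes both to \eqref{kir} and to the Jacobi--Trudi formula for Grassmannian permutations (Theorem~\ref{T2}).

\item Let $\pi\notin L$, so that $S(2143,\pi)\supset L$. If $\pi\ne2413$, then the permanent can be extracted from the polynomials $\qs_w(x)$ with $w\in S(2143,\pi)$ (Theorem~\ref{T3}). Such a class, for example the class of all vexillary permutations, has determinantal formulae of polynomial size if and only if the permanent does (Corollary~\ref{dich}).
\end{itemize}

Thus, under Valiant's conjecture on the permanent, Theorem~\ref{T1} covers the only class $S(2143,\pi)\supset L$ for which a theorem of this kind is possible. The three theorems themselves are unconditional. We also obtain a counterexample to the converse of \eqref{kir} suggested in \cite{K}.

\section{Quantization map}

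The facts in this section are essentially known (\cite{FGP}, \cite{KM}; \cite{K}, Corollary~4). We prove them in the form in which they will be used.

\subsection{Quantum double Schubert polynomials}

Let $R=\Z[x,y,q]$, where $x,y,q$ are infinite sequences of variables, and let $X_p=(x_1,\dots,x_p)$, $Y_b=(y_1,\dots,y_b)$. Put $\Delta_{-1}=0$, $\Delta_0=1$ and
\[
\Delta_k(z)=(z+x_k)\Delta_{k-1}(z)+q_{k-1}\Delta_{k-2}(z)=\sum_i\qe_i(X_k)z^{k-i}.
\]
For $w\in S_n$, with $w_0$ the longest element of $S_n$, one defines
\[
\qs_w(x,y)=\partial^{(y)}_{ww_0}\prod_{k=1}^{n-1}\Delta_k(y_{n-k}),\qquad \qs_w(x)=\qs_w(x,0).
\]
The value $\s_w(x,y)$ at $q=0$ is the usual double Schubert polynomial with $y$ replaced by $-y$. As in \cite{K},
\[
\qh_k(X_p)=\det\bigl(\qe_{1-i+j}(X_{p-1+j})\bigr)_{1\le i,j\le k},\qquad
\qh_k(X_p-Y_b)=\sum_j\qh_{k-j}(X_p)e_j(Y_b),
\]
with $\qh_k=0$ for $k<0$. At $q=0$ we omit the tilde.

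\subsection{The tridiagonal operator}

The monic polynomials $P_k(z)=(-1)^k\Delta_k(-z)$ form a basis of $R[z]$. For $p\ge1$ let $\ep_p(f)$ be the coefficient of $P_{p-1}$ in $f$, and let $V$ be the free $R$--module spanned by the functionals $\ep_p$. Define an operator $M$ on $V$ by $(Mv)(f)=v(zf)$. The recurrence for $\Delta_k$ gives
\begin{equation}\label{M}
M\ep_p=\ep_{p-1}+x_p\ep_p-q_p\ep_{p+1}\qquad(\ep_0=0).
\end{equation}
Inverting the unitriangular matrix of coefficients of the $P_k$, we get $\ep_p(z^{p-1+k})=\qh_k(X_p)$. Hence
\begin{equation}\label{entry}
\ep_p(z^jg_b)=\qh_{j+b+1-p}(X_p-Y_b),\qquad\text{where } g_b(z)=\prod_{c\le b}(z+y_c).
\end{equation}
We regard $v_1\wedge\dots\wedge v_k\in\Lambda^kV$ as the alternating form $(f_1,\dots,f_k)\mapsto\det(v_i(f_j))$. Its coordinates in the basis of products of the $\ep_p$ are its values on the $P_k$. An operator $T$ on $V$ acts by $T(v_1\wedge\dots\wedge v_k)=Tv_1\wedge\dots\wedge Tv_k$.

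\subsection{Standard polynomials}

Let $W_p=\prod_{i<j\le p}(z_j-z_i)=\det(P_{j-1}(z_i))$. For $f\in\Z[y][X_p]$ put
\begin{equation}\label{Q}
Q(f)=(\ep_1\otimes\dots\otimes\ep_p)\bigl(f(z_1,\dots,z_p)W_p\bigr).
\end{equation}

\begin{lemma}\label{L1}
{\rm(a)} If $f\in\Z[y][X_{p-1}]$, then $Q(fh_k(X_p))=Q(f)\qh_k(X_p)$. In particular $Q(f)$ does not depend on the choice of $p$.

{\rm(b)} If $f,g\in\Z[y][X_p]$ and $g$ is symmetric in $X_p$, then $Q(fg)\equiv Q(f)Q(g)\pmod{q_p}$.

{\rm(c)} $Q(\s_w(x,y))=\qs_w(x,y)$.
\end{lemma}

\begin{proof}
The product $h_k(z_1,\dots,z_p)W_p$ is the determinant with rows $(P_0(z_i),\dots,P_{p-2}(z_i),z_i^{p-1+k})$. The functional $\ep_p$ turns its last row into $(0,\dots,0,\qh_k(X_p))$. This proves (a).

Next expand $W_p\prod_{i\le p}(\zeta-z_i)=W_{p+1}(z_1,\dots,z_p,\zeta)$ along the last row. We get $P_p(\zeta)W_p$ and terms in which some $z_i$ enters through $P_p(z_i)$. Now $\ep_i(z^\alpha P_p)$ is the coefficient of $\ep_{p+1}$ in $M^\alpha\ep_i$. For $i\le p$ it is divisible by $q_p$, and it vanishes if $\alpha\le p-i$. Replacing $\zeta$ by $-\zeta$, we see that
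\[
Q\Bigl(f\prod_{i\le p}(\zeta+x_i)\Bigr)=Q(f)\Delta_p(\zeta)
\]
holds modulo $q_p$ for all $f\in\Z[y][X_p]$, and exactly if $\deg_{x_i}f\le p-i$ for all $i$. The first statement gives (b) for $g=e_k(X_p)$, hence for all symmetric $g$. The second gives (c) for $\s_{w_0}(x,y)=\prod_{p<n}\prod_{i\le p}(y_{n-p}+x_i)$. Since $Q$ commutes with the divided differences in $y$, (c) follows.
\end{proof}

Call an element of $R$ \emph{standard} if it is a $\Z[y]$--linear combination of products $\qh_{k_1}(X_{p_1})\cdots\qh_{k_m}(X_{p_m})$ with distinct $p_i$. Parts (a) and (c) give:

\begin{corollary}\label{std}
If $F$ is standard, then $F=Q(F|_{q=0})$. If moreover $F|_{q=0}=\s_w(x,y)$, then $F=\qs_w(x,y)$.
\end{corollary}

\section{Determinantal formulae}

\subsection{Vexillary permutations}

The diagram of $w$ is the set of boxes $(a,b)$ with $w(a)>b$ and $w^{-1}(b)>a$. Such a box is \emph{essential} if neither $(a+1,b)$ nor $(a,b+1)$ is in the diagram; in that case $w(a+1)\le b$. Let $w\ne1$ be vexillary, with essential boxes $(a_t,b_t)$, $1\le t\le s$. Put
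\[
N_t=\{c\le b_t: w^{-1}(c)\le a_t\},\qquad r_t=|N_t|,\qquad k_t=a_t-r_t,\qquad r_0=k_0=0.
\]

\begin{proposition}[\cite{F1}, Section 9; see also \cite{M}]\label{cl}
The essential boxes can be numbered so that $a_1\le\dots\le a_s$, $b_1\ge\dots\ge b_s$ and $0<k_1<\dots<k_s=:m$. For $k_{t-1}<i\le k_t$ put $\lambda_i=b_t-r_t$, $\phi_i=a_t$ and $\psi_i=b_t$. Then $\lambda$ is the shape of $w$, and
\begin{equation}\label{class}
\s_w(x,y)=\det\bigl(h_{\lambda_i-i+j}(X_{\phi_i}-Y_{\psi_i})\bigr)_{1\le i,j\le m}.
\end{equation}
\end{proposition}

We call the rows $k_{t-1}<i\le k_t$ the $t$-th \emph{block}, and for these rows we put $\theta_i=i+r_t$. Formula \eqref{class} remains true for any $\phi_i$ with $\theta_i\le\phi_i\le a_t$. Indeed, by \eqref{entry} its $i$-th row lists the values of $M^{\phi_i-\theta_i}g_{b_t}(M)\ep_{\phi_i}$ on $1,z,\dots,z^{m-1}$ at $q=0$. There $\ep_{p-1}=(M-x_p)\ep_p$, so this functional is obtained from $g_{b_t}(M)\ep_{a_t}$ by applying a monic polynomial in $M$ of degree $k_t-i$. Different choices of $\phi$ therefore differ by unitriangular row operations.

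Every $c\in N_t$ satisfies $c<b_t$ and $w^{-1}(c)<a_t$, and
\begin{equation}\label{nest}
N_u\cap[1,b_t]\subset N_t\qquad(u\le t).
\end{equation}
For $c>b_s$ define $\rho(c)=\min\{a_u:b_u<c\}$.

\begin{lemma}\label{L2}
{\rm(a)} Let $1\le t<s$. If $r_t\le r_{t+1}$, then $N_t$ consists of the $r_t$ smallest elements of $N_{t+1}$. Otherwise $N_t=N_{t+1}\cup\{b_{t+1}+1,\dots,b_{t+1}+r_t-r_{t+1}\}$.

{\rm(b)} If $w$ avoids $2413$, $N_t\ne\emptyset$ and $c=\max N_t>b_s$, then $b_t-c\le\rho(c)-a_t$.

{\rm(c)} If $w\in L$, then $N_t\subset[1,b_s]$ for all $t$.
\end{lemma}

\begin{proof}
(a) The function $w^{-1}$ increases on each $N_t$, since an inversion there, followed by $w(a_t)$ and $b_t$, would form a pattern $2143$. So if $N_t\subset N_{t+1}$, then $N_t=\{c\in N_{t+1}:w^{-1}(c)\le a_t\}$ is an initial segment of $N_{t+1}$.

Otherwise $c=\max N_t>b_{t+1}$ by \eqref{nest}. It suffices to show that $N_t$ contains every $j<c$ such that $j\in N_{t+1}$ or $j>b_{t+1}$. If $j\notin N_t$, the box $(w^{-1}(c),j)$ is in the diagram. Move from it down and to the right inside the diagram until an essential box $(a_u,b_u)$ is reached. We can enter neither row $w^{-1}(j)$ nor column $c$, so $a_u<w^{-1}(j)$ and $j\le b_u<c<b_t$. Hence $u>t$, $j\le b_{t+1}$ and $w^{-1}(j)>a_{t+1}$, contrary to the choice of $j$.

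(b) The $b_t-c$ values $j\in(c,b_t]$ stand in positions greater than $a_t$. We have $\rho(c)\ge a_t$ and $w(\rho(c)+1)<c$. If one of these $j$ stood in a position greater than $\rho(c)$, then $c,\ w(a_t),\ w(\rho(c)+1),\ j$ would form a pattern $2413$. So all their positions lie in $(a_t,\rho(c)]$.

(c) If $c\in N_t$ and $c>b_s$, then $c,w(a_t)$, followed by $b_s$ and $b_t$ in some order, form a pattern $2413$ or $2431$.
\end{proof}

\subsection{Truncated quantum multi--Schur functions}

Let $M^{(p)}$ be the operator \eqref{M} with $q_p$ replaced by $0$.

\begin{definition}
Put $M_{t,c}=M^{(\rho(c))}$ if $c\in N_t$ and $c>b_s$, and $M_{t,c}=M$ otherwise. For $i$ in the $t$-th block let
\[
v_i=(M_{t,1}+y_1)(M_{t,2}+y_2)\cdots(M_{t,b_t}+y_{b_t})\,\ep_{\theta_i},
\]
and let $H_{ij}=v_i(z^{j-1})$, which is the coefficient of $\ep_1$ in $M^{j-1}v_i$.
\end{definition}

If all $M_{t,c}$ were equal to $M$, then $H_{ij}$ would be $\qh_{\lambda_i-i+j}(X_{\theta_i}-Y_{\psi_i})$, by \eqref{entry}. This polynomial is a sum over walks from $\theta_i$ to $1$ with steps $-1,0,1$. To obtain $H_{ij}$ one deletes the walks which step from $\rho(c)$ to $\rho(c)+1$ in a modified factor $M_{t,c}$.

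\begin{theorem}\label{T1}
Let $w\ne1$ avoid $2143$ and $2413$. Then
\[
\qs_w(x,y)=\det(H_{ij})_{1\le i,j\le m}.
\]
\end{theorem}

By Lemma~\ref{L2}(c), for $w\in L$ this is Kirillov's formula \eqref{kir}.

\medskip\noindent{\bf Example.} For $w=2431$ the essential boxes are $(2,3)$ and $(3,1)$, so $\lambda=(2,1,1)$, $\theta=(2,2,3)$, $N_1=\{2\}$ and $\rho(2)=3$. Exactly one walk is deleted, namely $2,3,4,3,2,1$ in the entry $H_{13}$. Its weight is $q_2q_3$ and the cofactor of this entry is $1$. Thus $\qs_{2431}$ is the right side of \eqref{kir} minus $q_2q_3$, as computed for $y=0$ in \cite{K}.

\medskip\noindent{\bf Remark.} It is suggested in \cite{K}, Section 4.5, that \eqref{kir} with $y=0$ fails for every vexillary $w\notin L$. Take $w=24351\notin L$. Here $\theta=(2,2,3,4)$, which is also the flag used in \cite{K}. The only modified vector is $v_1=(M+y_1)(M^{(4)}+y_2)(M+y_3)\ep_2$. Since $(M+y_3)\ep_2$ does not involve $\ep_4$, nothing is deleted, and \eqref{kir} holds.

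\subsection{Proof of Theorem \ref{T1}}

We shall show that $\det(H_{ij})$ is standard, although the $\theta_i$ need not be distinct. For $0\le p'\le p$ let $\A(p',p)$ be the $\Z[y]$--span of the forms
\[
M^{\alpha_{p'+1}}\ep_{p'+1}\wedge\dots\wedge M^{\alpha_p}\ep_p,\qquad 0\le\alpha_j\le p-j.
\]
These forms involve only $\ep_1,\dots,\ep_p$, and their coordinates do not depend on $q_p$.

\begin{lemma}\label{L3}
If $p'\ge1$ and $\Omega\in\A(p',p)$, then $\Omega^+=\bigl((M^{(p)}+y_c)\Omega\bigr)\wedge\ep_p$ belongs to $\A(p'-1,p)$.
\end{lemma}

\begin{proof}
Denote by $\langle F\,|\,p_1,\dots,p_l\rangle$ the image of $F\in R[z_1,\dots,z_l]$ under the linear map $z^\alpha\mapsto M^{\alpha_1}\ep_{p_1}\wedge\dots\wedge M^{\alpha_l}\ep_{p_l}$. Suppose $p_i=p_{i+1}=a$. Then this map kills all polynomials symmetric in $z_i,z_{i+1}$, among them $F-(z_i-x_a)\partial_iF$. Hence
\begin{equation}\label{str}
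\langle F\,|\dots,a,a,\dots\rangle=\langle\partial_iF\,|\dots,a-1,a,\dots\rangle\qquad\text{at }q=0.
\end{equation}

Let $k=p-p'$. Write $\Omega=\langle D\,|\,p'+1,\dots,p\rangle$, where $D$ has coefficients in $\Z[y]$ and $\deg_{z_i}D\le k-i$. Put $E=D\prod_{i\le k}(z_i+y_c)$ and
\[
\Omega'=\langle\partial_1\cdots\partial_kE\,|\,p',\dots,p\rangle,\qquad
\Omega''=\langle E\,|\,p'+1,\dots,p,p\rangle .
\]
The bounds $\deg_{z_i}\le k+1-i$ for $i\le k+1$ hold for $E$ and are preserved by divided differences. So $\Omega'\in\A(p'-1,p)$. By \eqref{str}, $\Omega'=\Omega''$ at $q=0$.

Evaluate both forms on $k+1$ powers of $z$. The value of $\Omega'$ is standard. The value of $\Omega''$ is a $\Z[y]$--combination of products with one factor $\qh(X_a)$ for each $a\in(p',p]$ and one more factor $\qh(X_p)$. By Lemma~\ref{L1}(a),(b), both values are congruent modulo $q_p$ to the quantization of their common value at $q=0$. Hence $\Omega'\equiv\Omega''\pmod{q_p}$, and clearly $\Omega''\equiv\Omega^+\pmod{q_p}$. But the coordinates of $\Omega'$ and of $\Omega^+$ do not depend on $q_p$. Therefore $\Omega^+=\Omega'$.
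\end{proof}

For $i$ in the $u$-th block and $0\le c\le b_u$ consider the partial product
\[
v_i^{\,c}=(M_{u,c+1}+y_{c+1})\cdots(M_{u,b_u}+y_{b_u})\,\ep_{\theta_i}.
\]
For $1\le t\le s$ and $\ell\ge0$ let $t[\ell]$ be the largest $u\in[0,t)$ with $r_u\le\ell$, and put $t'=t[r_t]$. For $r_t\le\ell\le\max(r_t,r_{t-1})$ define
\[
\Omega_{t,\ell}=\Bigl(\bigwedge_{k_{t[\ell]}<i\le k_{t-1}}v_i^{\,b_t+\ell-r_t}\Bigr)\wedge\ep_{k_{t-1}+\ell+1}\wedge\dots\wedge\ep_{a_t}.
\]
All products are taken in increasing order of the index. In particular
\[
\Omega_t:=\Omega_{t,r_t}=\bigwedge_{k_{t'}<i\le k_t}v_i^{\,b_t}.
\]

\begin{lemma}\label{L4}
If $w$ avoids $2143$ and $2413$, then $\Omega_{t,\ell}\in\A(k_{t[\ell]}+\ell,\,a_t)$.
\end{lemma}

\begin{proof}
We use induction on $t$ and, for fixed $t$, descending induction on $\ell$. For $\ell=\max(r_t,r_{t-1})$ we have $t[\ell]=t-1$, and the claim is clear. Let $r_t<\ell\le r_{t-1}$; we pass from $\ell$ to $\ell-1$.

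Put $c=b_t+\ell-r_t$. By Lemma~\ref{L2}(a), $c$ is the $\ell$-th smallest element of $N_{t-1}$. By the same lemma it is the $\ell$-th smallest element of every $N_u$ with $t[\ell-1]<u<t$, because $r_u\ge\ell$ throughout this range. Since $b_t<c\le b_{t-1}$, we have $\rho(c)=a_t$. Thus $M_{u,c}=M^{(a_t)}$ for all these $u$.

Let $J$ be the set of those $u$ in this range for which $r_u=\ell$. The intervals $(u',u]$, $u\in J$, partition $(t[\ell-1],t[\ell]]$. For $u\in J$ we have $c=\max N_u$, so by \eqref{nest} no $N_{\bar u}$ with $\bar u\le u$ meets $(c,b_u]$. Therefore
\[
\bigwedge_{k_{u'}<i\le k_u}v_i^{\,c}=f_u(M)\Omega_u,\qquad f_u(z)=\prod_{c<j\le b_u}(z+y_j).
\]
By induction $\Omega_u\in\A(k_{u'}+\ell,a_u)$, where $a_u=k_u+\ell$. By Lemma~\ref{L2}(b), $\deg f_u\le a_t-a_u$. Hence the form
\[
\Omega=\Bigl(\bigwedge_{u\in J}f_u(M)\Omega_u\Bigr)\wedge\Omega_{t,\ell}
=\Bigl(\bigwedge_{k_{t[\ell-1]}<i\le k_{t-1}}v_i^{\,c}\Bigr)\wedge\ep_{k_{t-1}+\ell+1}\wedge\dots\wedge\ep_{a_t}
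\]
belongs to $\A(k_{t[\ell-1]}+\ell,a_t)$.

The operator $T=M^{(a_t)}+y_c$ takes each factor $v_i^{\,c}$ to $v_i^{\,c-1}$. By triangularity,
\[
T\ep_j\wedge\dots\wedge T\ep_{a_t}\wedge\ep_{a_t}=\ep_{j-1}\wedge\dots\wedge\ep_{a_t}.
\]
So $(T\Omega)\wedge\ep_{a_t}=\Omega_{t,\ell-1}$, and Lemma~\ref{L3} completes the step.
\end{proof}

Now let $t$ run over the positive terms of the sequence $s,s',s'',\dots$. For such $t$ we have $r_u\ge r_t$ for all $u\ge t$, so $N_t\subset N_s\subset[1,b_s]$ by Lemma~\ref{L2}(a). By \eqref{nest}, $M_{u,c}=M$ whenever $u\le t$ and $c\le b_t$. Consequently
\[
v_1\wedge\dots\wedge v_m=\bigwedge_t g_{b_t}(M)\Omega_t,\qquad \Omega_t\in\A(k_{t'}+r_t,\,k_t+r_t).
\]
The intervals $(k_{t'}+r_t,k_t+r_t]$ are disjoint, since $r_{t'}\le r_t$. Thus $v_1\wedge\dots\wedge v_m$ is a $\Z[y]$--combination of forms $\bigwedge_iM^{\alpha_i}\ep_{p_i}$ with distinct $p_i$. Its value $\det(H_{ij})$ on $(1,z,\dots,z^{m-1})$ is therefore standard. At $q=0$ this value is \eqref{class} with $\phi=\theta$. Corollary~\ref{std} gives Theorem~\ref{T1}. \qed

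\subsection{Arbitrary vexillary permutations}

Let $w\ne1$ be vexillary. Choose $\phi_1\le\dots\le\phi_m$ with $\theta_i\le\phi_i\le a_t$ in the $t$-th block, for example $\phi_i=a_t$. The numbers $\phi_i^*=\min_{j\ge i}(\phi_j-j+i)$ are positive and strictly increasing. Let $\Sigma$ be the set of rearrangements $\sigma$ of $\phi^*$ such that $\sigma_i\le\phi_i$ for all $i$. For $\sigma\in\Sigma$ put
\[
\nu(\sigma)=\#\{i<j:\sigma_i<\sigma_j\le\phi_i\},\qquad
\alpha_j=\lambda_j-j+1+\phi_j-\sigma_j+\#\{i:\phi_i<\sigma_j\}.
\]
The raising operator $R_{ij}$ increases $\alpha_i$ by one and decreases $\alpha_j$ by one.

\begin{theorem}\label{T2}
For every vexillary $w\ne1$,
\begin{equation}\label{raise}
\qs_w(x,y)=\sum_{\sigma\in\Sigma}(-1)^{\nu(\sigma)}\prod_{(i,j):\,\phi_i<\sigma_j}(1-R_{ij})\ \prod_{j=1}^m\qh_{\alpha_j}(X_{\sigma_j}-Y_{\psi_j}).
\end{equation}
\end{theorem}

For $w\in L$ the sequence $\theta$ is strictly increasing, by Lemma~\ref{L2}(c) and \eqref{nest}. With $\phi=\theta$ the sum then has a single term, which is \eqref{kir}. For a Grassmannian permutation with descent $p$ and $\phi=(p,\dots,p)$ no raising operators occur. The sum is then $\det(\qh_{\lambda_i-i+j}(X_{p+1-j}-Y_{\psi_i}))$; compare \cite{K}, Corollary~7.

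\begin{proof}[Proof of Theorem \ref{T2}]
The right side of \eqref{raise} is standard, so by Corollary~\ref{std} we may put $q=0$. Then $\ep_p(f)$ is the coefficient of $z^{-1}$ in the expansion of $fG_p$ at infinity, where $G_p(z)=\prod_{a\le p}(z-x_a)^{-1}$. We claim that
\begin{equation}\label{lag}
\prod_iG_{\phi_i}(z_i)=\sum_{\sigma\in\Sigma}\ \prod_iG_{\sigma_i}(z_i)\prod_{(i,j):\,\sigma_i<\sigma_j\le\phi_i}\frac1{z_i-z_j}
\end{equation}
for every weakly increasing $\phi$ with $\phi_i\ge i$. Let $p=\phi_m$ and $J=\{i:\phi_i=p\}$. Lagrange interpolation of the constant $1$ at the nodes $z_j$, $j\in J$, evaluated at $x_p$, gives
\[
\prod_{i\in J}G_p(z_i)=\sum_{j\in J}G_p(z_j)\prod_{i\in J\setminus\{j\}}\frac{G_{p-1}(z_i)}{z_i-z_j}.
\]
In the $j$-th term put $\sigma_j=p$. The remaining variables carry the flags $\min(\phi_i,p-1)$, whose starred sequence is $\phi_1^*,\dots,\phi_{m-1}^*$. So \eqref{lag} follows by induction on $m$.

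Multiplication by $W_m$ turns the last product in \eqref{lag} into $(-1)^{\nu(\sigma)}\prod_{\phi_i<\sigma_j}(z_j-z_i)$. Multiply further by $\prod_jz_j^{\phi_j-\theta_j}g_{\psi_j}(z_j)$ and take the coefficient of $(z_1\cdots z_m)^{-1}$. By \eqref{entry} and the equality $\psi_j-\theta_j=\lambda_j-j$, the left side gives \eqref{class} and the right side gives \eqref{raise}.
\end{proof}

\section{The pattern 2413 and the permanent}

\subsection{Determinantal classes}

The determinantal complexity of a polynomial is the least order of a matrix with affine--linear entries over $\C$ whose determinant is that polynomial. Valiant's conjecture \cite{V} asserts that the determinantal complexity of the $d\times d$ permanent is not bounded by a polynomial in $d$.

\begin{definition}
A class of permutations is determinantal if the determinantal complexity of $\qs_w(x,y)$, for its members $w\in S_n$, is bounded by a polynomial in $n$.
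\end{definition}

\begin{theorem}\label{T3}
Let $\pi\notin L$, $\pi\ne2413$ and $d\ge1$. There exist a permutation $v\in S(2143,\pi)$ of $48d^4+1$ letters, and a substitution for the $x_i$ and $q_i$ of affine--linear functions of a complex $d\times d$ matrix $A$, under which
\[
\qs_v(x)=\gamma\per(A)+(\text{terms of degree}>d),\qquad\gamma\in\C^*.
\]
\end{theorem}

\begin{corollary}\label{dich}
The class $S(2143,2413)$ is determinantal. For every other $\pi\notin L$, including $\pi=2143$ and $\pi=2431$, the class $S(2143,\pi)$ is determinantal if and only if Valiant's conjecture is false.
\end{corollary}

\begin{proof}
We use the following facts (see \cite{MP}). An entry of a product of polynomially many matrices of polynomial order with affine--linear entries has polynomial determinantal complexity. Polynomial determinantal complexity is preserved under linear combinations of polynomial length and under determinants of polynomial order.

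The first assertion now follows from Theorem~\ref{T1}, where only $\ep_1,\dots,\ep_{3n}$ occur. A homogeneous component of a polynomial $F(A)$ is a linear combination of $1+\deg F$ polynomials $F(\tau A)$, $\tau\in\C$. So Theorem~\ref{T3} gives the ``only if'' part.

Conversely, let $w\in S_n$ be vexillary, and let $l_0,\dots,l_{2n}$ be the Lagrange basis for the nodes $0,\dots,2n$. By \eqref{Q},
\[
\qs_w(x,y)=\sum_{\tau\in\{0,\dots,2n\}^n}\s_w(\tau,y)W_n(\tau)\prod_i\ep_i(l_{\tau_i}).
\]
By \eqref{class} the summand has an arithmetic circuit of polynomial size. So these polynomials lie in Valiant's class VNP, and hence are specializations of permanents of polynomial order \cite{V}.
\end{proof}

\subsection{Two permutations}

From now on $m=4d^2$, $K=6md^2$ and $n=2K+1=48d^4+1$. Divide $\{1,\dots,m\}$ into $3d^2$ \emph{groups}: the pairs $\{2k,2k+1\}$, $1\le k\le d^2$, and $2d^2$ singletons. Let $\kappa_1\ge\dots\ge\kappa_m$ be constant on the groups and take the values $K+2m\ell$, $0\le\ell<3d^2$. Define $w\in S_n$ as follows. For $i\le m$ let $w(i)=\kappa_i+3$ if $i$ is the second element of a pair, and $w(i)=\kappa_i+1$ otherwise. The remaining values follow in increasing order.

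Interchanging the two entries of each pair gives a dominant permutation, whose Schubert polynomial is $x^\kappa\prod_kx_{2k}^2$. Applying the divided differences $\partial_{2k}$, we get
\begin{equation}\label{prod}
\s_w(x)=x^\kappa\prod_{k=1}^{d^2}(x_{2k}+x_{2k+1}).
\end{equation}
For any permutation $\pi$ write $\pi^*=w_0\pi w_0$.

\begin{lemma}\label{L5}
If $\pi\notin L$ and $\pi\ne2413$, then $w$ or $w^*$ belongs to $S(2143,\pi)$.
\end{lemma}

\begin{proof}
Consider the following property (P): each occurrence of $132$ consists of three consecutive values, and its last entry is followed only by larger entries. An occurrence of $132$ in $w$ is a pair $\kappa_i+1,\kappa_i+3$ followed by $\kappa_i+2$, which lies in the increasing tail. So $w$ has (P). This property passes to patterns and fails for $2143$ and $2431$. In particular $w$ and $w^*$ are vexillary.

Suppose that both contain $\pi$. Then $\pi$ and $\pi^*$ have (P). The latter means that each occurrence of $213$ in $\pi$ consists of consecutive values, and that its first entry is preceded only by smaller entries. Since $\pi\notin L$, it contains an occurrence $\beta,\delta,\alpha,\gamma$ of $2413$, and $\alpha<\beta<\gamma<\delta$ must be consecutive values.

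Let $\xi>\delta$ be an entry of $\pi$. It cannot precede $\beta$, because of the occurrence $\beta,\alpha,\gamma$. It cannot stand between $\beta$ and $\gamma$, because of $\beta,\xi,\gamma$. It cannot follow $\alpha$, because of $\beta,\alpha,\xi$. So $\delta$ is the largest entry. The same argument for $\pi^*$ shows that $\alpha$ is the smallest. Hence $\pi=2413$.
\end{proof}

\subsection{Reduction to moments}

Let $C_0=1$, $C_1=z$, $C_{k+1}=zC_k-C_{k-1}$. These polynomials are monic, and consecutive ones are coprime. Let $v\in\{w,w^*\}$. Put $B_i=C_{i-1}$ if $v=w$ and $B_i=C_{m-i}$ if $v=w^*$, and let $F_i=z^{\kappa_i}B_i$.

For a linear functional $\mu$ on $\C[z]$ with moments $\mu_k=\mu(z^k)$, write $[f]=(\mu(z^{j-1}f))_{j=1}^m\in\C^m$. Define an element of $\Lambda^m\C^m=\C$ by
\begin{equation}\label{Phi}
\Phi=\bigwedge_{k=1}^{d^2}\Bigl([zF_{2k}]\wedge[F_{2k+1}]+[F_{2k}]\wedge[zF_{2k+1}]\Bigr)\wedge\bigwedge_{i\text{ singleton}}[F_i].
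\end{equation}
The factor belonging to the group of $i$ depends only on $\mu_{\kappa_i},\dots,\mu_{\kappa_i+2m-1}$. Thus $\Phi$ is a polynomial in $(\mu_K,\dots,\mu_{2K-1})\in\C^K$, and different groups use disjoint sets of moments.

\begin{lemma}\label{L6}
There exist an affine subspace $Z$ of the space of parameters $(x,q)$ and a polynomial map $\chi:Z\to\C^K$ such that $\qs_v(x)=\Phi\circ\chi$ on $Z$. Every point of $\C^K$ has a preimage at which the differential of $\chi$ is surjective.
\end{lemma}

\begin{proof}
In both cases we define a functional $\mu$ and put $\chi=(\mu_K,\dots,\mu_{2K-1})$.

\emph{The case $v=w$.} Put $x_i=0$, $q_i=-1$ for $i<m$, leave $x_m,q_m,\dots,q_{K-1},x_K$ free, and set the other parameters to zero. Let $\mu=\ep_1$. By \eqref{M}, $\ep_i=C_{i-1}(M)\ep_1$ for $i\le m$. So \eqref{Q} gives
\[
Q(x_1^{\alpha_1}\cdots x_m^{\alpha_m})=[z^{\alpha_1}B_1]\wedge\dots\wedge[z^{\alpha_m}B_m],
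\]
and \eqref{prod} gives $\qs_w(x)=\Phi$.

The polynomials $P_k$ are orthogonal with respect to $\ep_1$, and we recall two classical facts (\cite{Ch}, Chapter~I). List the parameters as $x_1,q_1,x_2,q_2,\dots$. First, $\mu_j$ depends only on the first $j$ of them and is linear in the $j$-th, with coefficient equal up to sign to the product of the preceding $q_i$. Second, the Hankel determinants are
\[
D_k=\det(\mu_{i+j})_{0\le i,j\le k}=\prod_{i\le k}(-q_i)^{k+1-i}.
\]
Solving for the parameters one at a time, we see that any sequence $\mu_0=1,\mu_1,\dots,\mu_{2K-1}$ with $D_k\ne0$ for all $k<K$ comes from unique $x_1,q_1,\dots,x_K$. At this point the Jacobian matrix is triangular and invertible. The point lies in $Z$ if $\mu_1,\dots,\mu_{2m-2}$ have the constant values which they take on $Z$.

Fix these values, and fix $\mu_K,\dots,\mu_{2K-1}$ arbitrarily. It remains to check that each $D_k$, $k<K$, is a nonzero polynomial in $\mu_{2m-1},\dots,\mu_{K-1}$. For $k<m$ it equals $1$. For $m\le k<K/2$ it is linear in $\mu_{2k}$ with coefficient $D_{k-1}$. For $K/2\le k<K$ it contains the term $\pm\mu_k^{k+1}$ from the antidiagonal.

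\emph{The case $v=w^*$.} For $u\in S_n$, both $\partial_{w_0w}\s_u$ and $\partial_{w_0}(\s_w\s_u)$ have constant term $1$ if $u=w_0w$ and $0$ otherwise (\cite{M}, Chapters IV and V). The product $\prod_i\Delta_{n-i}(y_i)$ is a combination of the $\s_u(y)$, $u\in S_n$. Hence
\[
\qs_{w^*}(x)=\partial^{(y)}_{w_0}\Bigl(\s_w(y)\prod_{i=1}^n\Delta_{n-i}(y_i)\Bigr)\Big|_{y=0}.
\]
A monomial $y^\alpha$ of $\s_w(y)$ contributes the determinant whose $(i,j)$ entry is the coefficient of $z^{n-j}$ in $z^{\alpha_i}\Delta_{n-i}(z)$. Since $\alpha_i=0$ for $i>m$, this determinant equals its leading minor of order $m$.

Leave $x_1,\dots,x_{n-m}$ free, put $q_i=0$ for $i\le n-m$, and put $x_i=0$, $q_i=-1$ for $i>n-m$. Then $\Delta_{n-i}=B_i\Delta_{n-m}$ for $i\le m$. Let $\mu(f)$ be the coefficient of $z^{n-1}$ in $f\Delta_{n-m}$. The minor becomes $\bigwedge_i[z^{\alpha_i}B_i]$, so again $\qs_v(x)=\Phi$.

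Here $\mu_k=e_{k-m+1}(X_{n-m})$. Prescribing $\chi$ therefore prescribes certain coefficients of $\prod_{i\le n-m}(z+x_i)$, but not its constant term. For a generic constant term the roots are distinct, and then the Jacobian of $e_1,\dots,e_{n-m}$ is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

By Lemma~\ref{L5} it suffices to find the substitution for both $v=w$ and $v=w^*$.

\emph{Step 1: the moments of the pairs.} The polynomials $B_{2k},B_{2k+1}$ are coprime, and one of them has degree at least $2$. So
\[
(f_1,f_2,f_3,f_4)=(zB_{2k},\ B_{2k+1},\ B_{2k},\ zB_{2k+1})
\]
are linearly independent. For each pair choose $\tau_1,\dots,\tau_4\in\C$ with $\det(f_a(\tau_b))\ne0$, in such a way that all $m$ chosen numbers are distinct. Put $\mu_{\kappa_{2k}+j}=\sum_b\tau_b^{\,j}$ for $0\le j<2m$. Then
\[
[z^{\kappa_{2k}}f_a]=\sum_bf_a(\tau_b)\,(1,\tau_b,\dots,\tau_b^{m-1}).
\]
Hence the $m$ vectors in the first product of \eqref{Phi} form a basis of $\C^m$.

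Let $U$ be the $2d^2\times4d^2$ matrix whose rows are the coordinates of the singleton vectors $[F_i]$ in this basis. Since $B_i$ is monic, $U$ is a surjective linear function of the moments of the singletons. Denote by $U_k^1,\dots,U_k^4\in\C^{2d^2}$ the columns belonging to the $k$-th pair. Expand the first product in \eqref{Phi}. Each term is multiplied by the minor of $U$ on the complementary columns, and no signs appear because $2$--forms commute. Thus, with a constant $\gamma\ne0$,
\begin{equation}\label{two}
\Phi=\gamma\bigwedge_{k=1}^{d^2}\bigl(U_k^1\wedge U_k^2+U_k^3\wedge U_k^4\bigr).
\end{equation}

\emph{Step 2: the moments of the singletons.} Ivanov \cite{I} showed that the permanent is a product of the form \eqref{two}; compare also Gurvits \cite{G}. We need an explicit version. Index the factors by $k=(i,j)$, $1\le i,j\le d$. Write $\C^{2d^2}$ as the direct sum of copies $E_1,\dots,E_d,E'_1,\dots,E'_d$ of $\C^d$. In $\C^d$ let $\mathbf 1=(1,\dots,1)$, and let $\delta_j$ be the $j$-th unit vector minus $\mathbf 1/d$. Put
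\[
U^1_{ij}=A_{ij}\mathbf 1\in E_i,\qquad U^2_{ij}=\mathbf 1\in E'_j,\qquad U^3_{ij}=\delta_j\in E_i,\qquad U^4_{ij}=\delta_i\in E'_j.
\]
A term of \eqref{two} is specified by the set $I$ of those $(i,j)$ for which the first summand is chosen. Up to a sign independent of $I$, it is a product of determinants, one in each $E_i$ and each $E'_j$. If some of $\delta_1,\dots,\delta_d$ are replaced by $\mathbf 1$, the determinant of the resulting vectors is $1$ when exactly one is replaced and $0$ otherwise. So only the graphs $I$ of permutations contribute. We obtain an affine--linear map $A\mapsto\mu(A)\in\C^K$ with $\Phi(\mu(A))=\pm\gamma\per(A)$.

\emph{Step 3: the parameters.} By Lemma~\ref{L6} there is an affine--linear map $A\mapsto\zeta(A)\in Z$ with $\chi(\zeta(A))=\mu(A)+O(A^2)$. At $A=0$ the columns of $U$ in each $E_i$ have coordinate sum zero, so $U$ has rank at most $2d^2-d$. After a constant linear change of determinant $1$ among the singleton vectors, which does not affect $\Phi$, at least $d$ of these vectors vanish at $A=0$. Since $\Phi$ is linear in each of its factors, a change of the moments by $O(A^2)$ changes $\Phi$ by $O(A^{d+1})$. Therefore the value of $\qs_v(x)$ at $\zeta(A)$ is $\pm\gamma\per(A)+O(A^{d+1})$. \qed

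\subsection{Open questions}

$1^\circ$ Corollary~\ref{dich} concerns the classes $S(2143,\pi)$ which contain $L$. It does not say that $S(2143,2413)$ is maximal among all determinantal classes; for example, the Grassmannian permutations can be added. Which classes defined by several patterns are determinantal?

$2^\circ$ Does Theorem~\ref{T1} have analogues for quantum Grothendieck polynomials and for partial flag varieties?

\end{document}
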